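\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,latexsym}

\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{theor}{Theorem}
\newtheorem{co}{Corollary}

\def\Proof{{\sl Proof.}\ }
\def\ad{\operatorname{ad}}

\title{Membership problems for free Poisson algebras and fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the subalgebra membership problem for the free Poisson algebra in two variables is undecidable, and so is the left ideal membership problem for its enveloping algebra. This answers two questions of Umirbaev. In contrast, every finitely generated Poisson subfield $K$ of a free Poisson field has decidable membership problem. This follows from a structure theorem: the free Poisson field is purely transcendental over a finitely generated field extension of $K$. We also give an algorithm recognizing automorphisms of free Poisson algebras, and prove that a principal Poisson ideal determines its generator up to a scalar. The characteristic is zero throughout.
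\end{abstract}

\section{Introduction}

The membership problem separates the three classical kinds of free algebras. It is decidable for finitely generated subalgebras of polynomial algebras \cite{SS} and of free Lie algebras \cite{Shir}, and it is undecidable for free associative algebras \cite{Um93}. A free Poisson algebra is a polynomial algebra built on a free Lie algebra, so it is not clear which behavior to expect. The following facts about its subalgebras and ideals are known in characteristic zero. (1) The Freiheitssatz holds \cite{MLU}. (2) Two elements either commute or generate a free Poisson subalgebra \cite{MLS,Um}. (3) Left dependence over the enveloping algebra is algorithmically recognizable \cite{Um}; the enveloping algebra of the free Poisson field is studied in \cite{MLU2}. Umirbaev asked whether the subalgebra membership problem for free Poisson algebras, and the left ideal membership problem for their enveloping algebras, are decidable \cite[Problems 5 and 6]{Um}.

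We answer both questions in the negative, already for two variables. We also show that no algorithm decides whether a finite set generates the free Poisson algebra in three variables. The idea of turning defining relations into generators of a subobject goes back to Mihailova \cite{Mih} and was used for associative algebras in \cite{Um93}.

The main part of the paper shows that the situation changes when division is allowed. Let $K$ be a finitely generated Poisson subfield of a free Poisson field $Q$. We prove that $Q$ is a purely transcendental extension of a finitely generated field extension of $K$. Consequently, $K$ has finite index in its algebraic closure in $Q$, membership in $K$ is decidable, and every ascending chain of subfields with a bounded number of generators terminates. The first consequence is modeled on the corresponding property of finitely generated differential field extensions \cite{Kol}, and the last is an analogue of Takahasi's theorem for free groups \cite{Tak}. The differential theory does not apply directly, because $Q$ need not be finitely generated with respect to the derivations supplied by $K$, and these derivations do not commute. We use Shirshov's reduction \cite{Shir}, applied to differential forms, to replace them by derivations which act freely in high degrees.

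The paper \cite{Mag} in which Magnus proved the Freiheitssatz also shows that the normal closure of an element of a free group determines this element up to conjugation and inversion. We prove the Poisson version of this theorem by the method of \cite{MLU}.

Two things are not achieved here. The main open question of \cite{MLU}, the commutator test for two variables, is equivalent to the two dimensional Jacobian conjecture, and our results do not decide it. Also, our membership algorithm for a subfield $K$ uses a finite amount of information about $K$, and we do not know whether this information can be computed from generators of $K$.

The paper is organized as follows. Section 2 contains the undecidability results. In Section 3 we study differential forms on a free Poisson field. The structure theorem and its consequences are proved in Section 4. In Section 5 we recognize automorphisms and prove the analogue of Magnus's theorem.

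\section{Subalgebras and left ideals}

Let $k$ be a field of characteristic zero. All Poisson algebras and their subalgebras contain $1$. In the undecidability statements the inputs have rational coefficients. When we assert that an algorithm exists, $k$ is assumed to be computable.

For a Lie algebra $\mathfrak g$ we denote by $PS(\mathfrak g)$ its symmetric Poisson algebra. If $L$ is the free Lie algebra on $x_1,\ldots,x_n$, then $PS(L)$ is the free Poisson algebra $k\{x_1,\ldots,x_n\}$. We write $PS_n=k[p_1,q_1,\ldots,p_n,q_n]$ for the symplectic algebra, with $\{p_i,q_j\}=\delta_{ij}$ and $\{p_i,p_j\}=\{q_i,q_j\}=0$.

The enveloping algebra $P^e$ of a Poisson algebra $P$ is generated by the commutative algebra $P$ and by elements $h_a$, depending linearly on $a\in P$, subject to
\begin{equation}\label{e1}
h_{ab}=ah_b+bh_a,\qquad h_{\{a,b\}}=h_ah_b-h_bh_a,\qquad \{a,b\}=h_ab-bh_a.
\end{equation}
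It acts on every Poisson quotient of $P$, with $h_a$ acting as $\{a,\cdot\}$.

Finitely presented Lie algebras with undecidable word problem were first constructed by Bokut \cite{Bok}. For completeness we include a short construction.

\begin{lm}\label{l1}
There are a finitely presented Poisson algebra $A$ without zero divisors and a computable sequence $w_1,w_2,\ldots$ of Poisson polynomials in its generators such that the set $\{i: w_i=0 \text{ in } A\}$ is not recursive.
\end{lm}
\Proof By the theorem of Markov and Post \cite{Post}, there is a finitely presented monoid $\Pi=\langle a_1,\ldots,a_m\mid U_l=V_l\rangle$ with undecidable word problem. For a word $U=a_{i_1}\cdots a_{i_s}$ put
\[
U\cdot c=\ad a_{i_1}\cdots\ad a_{i_s}(c).
\]
Let $\mathfrak g$ be the Lie algebra with generators $a_1,\ldots,a_m,b_1,\ldots,b_m,c$ and relations
\[
[a_i,b_j]=0,\qquad [a_i,c]=[b_i,c],\qquad U_l\cdot c=V_l\cdot c.
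\]
The first two relations give $U\cdot c=\ad b_{i_s}\cdots\ad b_{i_1}(c)$. Since the operators $\ad a_i$ and $\ad b_j$ commute, we get $(WU_lW')\cdot c=(WV_lW')\cdot c$ for all words $W,W'$. Thus $U=V$ in $\Pi$ implies $U\cdot c=V\cdot c$.

Conversely, let $M=k[\Pi]$. Map $\mathfrak g$ to the semidirect product $\mathfrak{gl}(M)\ltimes M$ by sending $a_i$ and $b_i$ to the left and the right multiplication by $a_i$, and $c$ to $1\in M$. Then $U\cdot c$ goes to $U\in M$. So $U\cdot c=V\cdot c$ implies $U=V$ in $\Pi$.

The algebra $A=PS(\mathfrak g)$ is a polynomial algebra containing $\mathfrak g$, and as a Poisson algebra it has the same presentation as $\mathfrak g$. Take for $w_i$ the differences $U\cdot c-V\cdot c$. $\Box$

\begin{lm}\label{l2}
From a finite presentation of a Poisson algebra $A$ one can compute a finite presentation of $A\otimes PS_1$ with two generators, together with expressions for the generators of $A$ in terms of them.
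\end{lm}
\Proof Let $z_1,\ldots,z_n$ generate $A$ and write $PS_1=k[p,q]$. A presentation of $A\otimes PS_1$ is obtained by adding the generators $p,q$ and the relations $\{p,q\}=1$, $\{p,z_i\}=\{q,z_i\}=0$. Put
\[
x=p,\qquad y=q^{n+1}+\sum_{i=1}^n z_iq^{i-1}.
\]
Then $\ad x=\partial/\partial q$ and $(\ad x)^ny=(n+1)!\,q$. So $q$, and hence $y-q^{n+1}$, is a Poisson polynomial in $x,y$. Differentiating $y-q^{n+1}$ we express $z_n,z_{n-1},\ldots,z_1$ in turn. Substitute these expressions into the relations and into the definition of $y$. This gives a presentation in the generators $x,y$. $\Box$

\begin{pr}\label{p1}
Let $J$ be the Poisson ideal of $P=k\{x_1,\ldots,x_n\}$ generated by $r_1,\ldots,r_s$. Let $S$ be the subalgebra of $k\{x_1,\ldots,x_n,u\}$ generated by the elements
\[
x_i,\qquad \{x_i,u\},\qquad r_ju,
\]
and let $I$ be the left ideal of $P^e$ generated by the elements $h_{x_i}$ and $r_j$. Then for $g\in P$ the conditions $g\in J$, $gu\in S$, and $g\in I$ are equivalent.
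\end{pr}
\Proof The Leibniz and Jacobi identities show by induction that $\{a,u\}\in S$ for all $a\in P$. The set $\{g\in P: gu\in S\}$ is an ideal of the commutative algebra $P$, and it is a Poisson ideal because
\[
\{a,g\}u=\{a,gu\}-g\{a,u\}.
\]
It contains every $r_j$, so it contains $J$. Conversely, map $k\{x_1,\ldots,x_n,u\}$ onto $(P/J)[u]$, where $u$ commutes with everything. The image of $S$ is $P/J$. Therefore $gu\in S$ implies $g\in J$.

Similarly, (\ref{e1}) shows that $h_a\in I$ for all $a\in P$, and then that $P\cap I$ is a Poisson ideal. So $J\subseteq I$. On the other hand $I$ annihilates $1\in P/J$, which gives $P\cap I\subseteq J$. $\Box$

\begin{theor}\label{t1}
(i) The algebra $k\{x,y\}$ has a finitely generated subalgebra with undecidable membership problem.

(ii) The algebra $k\{x,y\}^e$ has a finitely generated left ideal with undecidable membership problem.

(iii) There is no algorithm deciding whether a given finite set generates $k\{x,y,u\}$.
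\end{theor}
\Proof By Lemmas \ref{l1} and \ref{l2}, $k\{x,y\}$ has a finitely generated Poisson ideal with undecidable membership problem. Proposition \ref{p1} gives (ii), and it gives a subalgebra of $k\{x,y,u\}$ with undecidable membership problem. The elements $y$, $[x,y]$, $[x,[x,y]]$ freely generate a Lie subalgebra of the free Lie algebra on $x,y$. Hence $k\{x,y,u\}$ embeds into $k\{x,y\}$, which proves (i).

Let $A$ and $w_i$ be as in Lemma \ref{l1}. Let $A_i$ be obtained from $A$ by adding a generator $t$ and the relation $tw_i=1$. If $w_i=0$, then $A_i=0$. If $w_i\neq0$, then $A_i$ maps to the Poisson field of fractions of $A$, so $A_i\neq0$. Use Lemma \ref{l2} to write $A_i\otimes PS_1=k\{x,y\}/J_i$, and let $S_i$ be the subalgebra given by Proposition \ref{p1}. Then $S_i=k\{x,y,u\}$ if and only if $u\in S_i$, that is, if and only if $1\in J_i$. This happens exactly when $w_i=0$. $\Box$

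\section{Differential forms}

From now on $L=L_1\oplus L_2\oplus\cdots$ is the free Lie algebra on $x_1,\ldots,x_n$, graded by length, and $e_1,e_2,\ldots$ is a homogeneous basis of $L$. The {\em free Poisson field} $Q=k(e_1,e_2,\ldots)$ is the field of fractions of $P=PS(L)$. Denote by $Q_m$ the ordinary subfield of $Q$ generated over $k$ by $L_{\leq m}=L_1\oplus\cdots\oplus L_m$. All subfields are assumed to contain $k$. A Poisson subfield is called {\em finitely generated} if it is generated by finitely many elements using the field operations and the bracket.

We identify the space of K\"ahler differentials of $Q$ over $k$ with $\Omega=Q\otimes L$, so that
\[
da=\sum_i\frac{\partial a}{\partial e_i}\otimes e_i.
\]
Since the characteristic is zero, elements of $Q$ are algebraically independent over a subfield $K$ if and only if their differentials are linearly independent modulo the $Q$-span $\Omega_K$ of $dK$.

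Every form $\alpha=\sum a_i\otimes e_i$ defines the derivation $\alpha(b)=\sum a_i\{e_i,b\}$ of $Q$. In particular, $(da)(b)=\{a,b\}$. The bracket of $L$ extends to a Lie bracket on $\Omega$, bilinear over $k$, by the rule
\begin{equation}\label{e2}
[a\alpha,b\beta]=ab[\alpha,\beta]+a\,\alpha(b)\beta-b\,\beta(a)\alpha,\qquad a,b\in Q.
\end{equation}
This is the usual bracket of forms on a Poisson algebra (see \cite{Hue}), and it satisfies
\begin{equation}\label{e3}
[da,db]=d\{a,b\}.
\end{equation}

Put $\Omega_{\leq m}=Q\otimes L_{\leq m}$. The {\em degree} of $\alpha\neq0$ is the least $m$ with $\alpha\in\Omega_{\leq m}$, and the {\em leading part} $\overline\alpha$ is the component of $\alpha$ in $Q\otimes L_m$. Leading parts are always regarded as elements of the free Lie algebra $Q\otimes L$ over the field $Q$, with its $Q$-bilinear bracket. By (\ref{e2}), the two brackets agree modulo terms of smaller degree.

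\begin{lm}\label{l3}
Let $K$ be the Poisson subfield generated by $f_1,\ldots,f_r\in Q$. There are forms $\theta_1,\ldots,\theta_s\in\Omega_K$, $s\leq r$, whose leading parts freely generate a Lie subalgebra $H$ of $Q\otimes L$ over $Q$, and $H$ is the span of the leading parts of all elements of $\Omega_K$. There is an algorithm which, given $f_1,\ldots,f_r$ and $\alpha\in\Omega$, decides whether $\alpha\in\Omega_K$.
\end{lm}
\Proof As an ordinary field $K$ is generated by the Lie words in $f_1,\ldots,f_r$. By (\ref{e2}) and (\ref{e3}), $\Omega_K$ is the smallest $Q$-subspace of $\Omega$ which is closed under the bracket and contains $df_1,\ldots,df_r$.

Start with $\theta_i=df_i$ and discard the zero forms. Suppose that some $\overline\theta_i$ lies in the $Q$-subalgebra generated by the other leading parts. Then $\overline\theta_i=\sum a_w w(\overline\theta)$, where $a_w\in Q$ and the $w$ are Lie words, not involving the $i$-th letter, such that $w(\overline\theta)$ has the degree of $\theta_i$. Replace $\theta_i$ by $\theta_i-\sum a_w w(\theta)$, and discard it if it is zero. The new forms still generate $\Omega_K$, and the sum of their degrees is smaller. Each step needs only linear algebra over $Q$.

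When the process stops, no leading part lies in the subalgebra generated by the others. By Shirshov's lemma \cite{Shir}, such a set of homogeneous elements is a free generating set of the subalgebra $H$ which it generates. Let $w$ run through a basis, consisting of Lie words, of the free Lie algebra in $s$ letters. The $Q$-span of the forms $w(\theta)$ is closed under the bracket by (\ref{e2}), so it equals $\Omega_K$. The leading parts $w(\overline\theta)$ of these forms make up a basis of $H$. This proves the assertion about $H$. It also shows that $\alpha\in\Omega_K$ if and only if $\alpha$ is a linear combination of the finitely many $w(\theta)$ of degree at most $\deg\alpha$. $\Box$

The next lemma says that a free Lie algebra, taken modulo a finitely generated homogeneous subalgebra, is a free module over this subalgebra in high degrees.

\begin{lm}\label{l4}
Let $F$ be a field containing $k$. Let $H$ be a subalgebra of $F\otimes L$ freely generated by homogeneous elements $\xi_1,\ldots,\xi_s$ of degree at most $d$. Let $m\geq2d$, and let $N$ be the sum of the components of degree greater than $m$ of $(F\otimes L)/H$. Then there is a set $Y$ of homogeneous elements of $F\otimes L$ of degree greater than $m$ such that the images of
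\begin{equation}\label{e4}
\ad\xi_{i_1}\cdots\ad\xi_{i_t}(\eta),\qquad \eta\in Y,\quad t\geq0,
\end{equation}
form a basis of $N$.
\end{lm}
\Proof Let $U=\bigoplus U_e$ be the enveloping algebra of $F\otimes L$. It is a free associative algebra over $F$. By the Poincar\'e--Birkhoff--Witt theorem, $U$ is a free left module over the free associative algebra $U(H)=F\langle\xi_1,\ldots,\xi_s\rangle$, and $(F\otimes L)\cap UH=H$. In particular, $\sum\xi_iu_i=0$ with $u_i\in U$ implies that all $u_i$ are zero.

Suppose that $\sum[\xi_i,\eta_i]\in H$, where $\eta_i\in F\otimes L$ is homogeneous of degree $e-\deg\xi_i$ and $e\geq2d$. We claim that $\eta_i\in H$ for all $i$. The element $v=\sum\xi_i\eta_i$ lies in both $HU$ and $UH$. Multiplication identifies $U_e$ with $U_d\otimes U_{e-d}$. Since $\deg\xi_i\leq d\leq e-d$, we have
\[
(HU)_e=(HU)_d\otimes U_{e-d},\qquad (UH)_e=U_d\otimes(UH)_{e-d}.
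\]
Hence $v\in(HU)_d\otimes(UH)_{e-d}\subseteq\sum\xi_i\,UH$. By the uniqueness noted above, $\eta_i\in UH$, and so $\eta_i\in H$.

Thus each $\ad\xi_i$ is injective on $N$ and the sum of the subspaces $[\xi_i,N]$ is direct. Let $Y$ be a lift of a homogeneous basis of a graded complement to this sum in $N$. Induction on the degree shows that the elements (\ref{e4}) give a basis of $N$. $\Box$

\section{Finitely generated subfields}

In this section a product of subfields means their ordinary compositum.

\begin{theor}\label{t2}
Let $K$ be a finitely generated Poisson subfield of the free Poisson field $Q$. Then there is an ordinary field $K_1$ with $K\subseteq K_1\subseteq Q$ such that $K_1$ is a finitely generated field extension of $K$ and $Q$ is a purely transcendental extension of $K_1$.
\end{theor}
\Proof Let $\theta_1,\ldots,\theta_s$ be the forms from Lemma \ref{l3}, and put $d_i=\deg\theta_i$. Write $\theta_i=\sum_jc_{ij}\,dg_j$ with $g_j\in K$ and $c_{ij}\in Q$. Choose $d\geq1$ so large that
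\[
c_{ij}\in Q_d,\qquad \theta_i\in Q_d\otimes L_{\leq d}
\]
for all $i,j$. Put $F=Q_d$ and $m=3d$. The derivations $\theta_i$ of $Q$ satisfy
\begin{equation}\label{e5}
\theta_i(K)\subseteq KF,\qquad \theta_i(Q_e)\subseteq Q_{e+d_i}\quad(e\geq d).
\end{equation}
The first inclusion holds because $\theta_i(a)=\sum_jc_{ij}\{g_j,a\}$, and the second because $\{L_{\leq d_i},Q_e\}\subseteq Q_{e+d_i}$. Let $H_0$ be the $F$-subalgebra of $F\otimes L$ generated by $\overline\theta_1,\ldots,\overline\theta_s$. It is free on these elements, and $Q\otimes_FH_0$ is the algebra $H$ of Lemma \ref{l3}.

Denote by $\iota:F\otimes L\to Q$ the multiplication map, $\iota(a\otimes e_j)=ae_j$. Let $e>2d$ and $\eta\in F\otimes L_e$. We say that $u\in Q$ has {\em head} $\eta$ in degree $e$ if $u-\iota(\eta)\in Q_{e-1}$. In this case the following hold.

(a) $du\equiv\eta$ modulo $\Omega_{\leq e-1}$.

(b) $\theta_i(u)$ has head $[\overline\theta_i,\eta]$ in degree $e+d_i$.

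To see this, write $\eta=\sum a_j\otimes e_j$ with $a_j\in F$. Then $d\iota(\eta)=\eta+\sum e_j\,da_j$ and $da_j\in\Omega_{\leq d}$, which gives (a). Next,
\[
\theta_i(\iota(\eta))=\sum_j\theta_i(a_j)e_j+\sum_ja_j\theta_i(e_j).
\]
By (\ref{e5}), $\theta_i(a_j)\in Q_{2d}$, so the first sum lies in $Q_e\subseteq Q_{e+d_i-1}$. The second sum is congruent to $\iota([\overline\theta_i,\eta])$ modulo $Q_{e+d_i-1}$. Also $\theta_i(Q_{e-1})\subseteq Q_{e+d_i-1}$. This gives (b).

Apply Lemma \ref{l4} to $H_0$ and $m$, and consider the family $T$ of elements
\[
\theta_{i_1}\cdots\theta_{i_t}(\iota(\eta)),\qquad \eta\in Y,\quad t\geq0.
\]
By (b), their heads are the elements (\ref{e4}) with $\xi_i=\overline\theta_i$. So for each $e>m$ the heads of degree $e$ form a basis of $F\otimes L_e$ modulo $H_0$. By Lemma \ref{l3}, the leading parts of degree $e>m$ of the elements of $\Omega_K+\Omega_{\leq m}$ span $H\cap(Q\otimes L_e)$. Together with (a), this shows that $dT$ is a basis of $\Omega$ modulo $\Omega_K+\Omega_{\leq m}$. Therefore $T$ is a transcendence basis of $Q$ over $KQ_m$.

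Put $D=KQ_m(T)$ and
\[
E=\{\theta_i(e_j): 1\leq i\leq s,\ \deg e_j\leq m\}.
\]
The set $E$ is finite and algebraic over $D$. We will show that $D(E)=Q$.

First, $D(E)$ is stable under each $\theta_i$. Indeed, $\theta_i(K)\subseteq D$ by (\ref{e5}), $\theta_i(Q_m)\subseteq Q_m(E)$, and $\theta_i(T)\subseteq T$. So $\theta_i(D)\subseteq D(E)$. Let $z\in E$ have minimal polynomial $\mu$ over $D$, and let $\mu^{\theta_i}$ be obtained by applying $\theta_i$ to the coefficients of $\mu$. Then
\[
\theta_i(z)=-\mu^{\theta_i}(z)/\mu'(z)\in D(E).
\]

Now we prove by induction that $Q_e\subseteq D(E)$ for all $e\geq m$. This is clear for $e=m$. Let $e>m$ and $Q_{e-1}\subseteq D(E)$. The heads in degree $e$ of elements of $D(E)$ form an $F$-subspace $V$ of $F\otimes L_e$. It contains the heads of degree $e$ of the elements of $T$. The component of degree $e$ of $H_0$ is spanned by the elements $[\overline\theta_i,\eta]$, where $\eta\in H_0$ is homogeneous of degree $e-d_i>2d$. For such $\eta$ we have $\iota(\eta)\in Q_{e-1}\subseteq D(E)$, hence $\theta_i(\iota(\eta))\in D(E)$. By (b), $[\overline\theta_i,\eta]\in V$. It follows that $V=F\otimes L_e$. Since $Q_{e-1}\subseteq D(E)$, we obtain $L_e\subseteq D(E)$. This completes the induction.

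Finally, choose a finite subset $T_0$ of $T$ such that $E$ is algebraic over $KQ_m(T_0)$, and put $K_1=KQ_m(T_0,E)$. Then $K_1$ is finitely generated over $K$, the set $T\setminus T_0$ is algebraically independent over $K_1$, and $Q=K_1(T\setminus T_0)$. $\Box$

\begin{co}\label{c1}
Let $K$ be a finitely generated Poisson subfield of $Q$, and let $K'$ be the algebraic closure of $K$ in $Q$. Then $[K':K]<\infty$.
\end{co}
\Proof The field $K_1$ is algebraically closed in $Q$, so $K'\subseteq K_1$. An algebraic subextension of a finitely generated field extension is finite. $\Box$

\begin{theor}\label{t3}
Every finitely generated Poisson subfield of a free Poisson field has decidable membership problem.
\end{theor}
\Proof Let $K$ be such a subfield. By Corollary \ref{c1}, we can fix a finite basis $b_1=1,b_2,\ldots,b_l$ of $K'$ over $K$. Given $g\in Q$, use Lemma \ref{l3} to decide whether $dg\in\Omega_K$, that is, whether $g\in K'$. If not, then $g\notin K$. Otherwise enumerate the tuples $(a_1,\ldots,a_l)\in K^l$ until one with $g=\sum a_ib_i$ appears. Then $g\in K$ if and only if $a_2=\cdots=a_l=0$. $\Box$

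The basis $b_1,\ldots,b_l$ is the information about $K$ mentioned in the introduction. The test for being algebraic over $K$ is uniform in the generators of $K$.

\begin{co}\label{c2}
Let $K^{(1)}\subseteq K^{(2)}\subseteq\cdots$ be Poisson subfields of $Q$, each generated by at most $r$ elements. Then $K^{(j)}=K^{(j+1)}$ for all large $j$.
\end{co}
\Proof Let $H^{(j)}$ be the graded Lie algebra attached to $K^{(j)}$ by Lemma \ref{l3}. These algebras form an ascending chain, and each has at most $r$ generators. Let $H$ be their union. Any $r+1$ elements of $H$ lie in some $H^{(j)}$, so they are linearly dependent modulo $[H,H]$. Since $H$ is positively graded, it is finitely generated, and hence $H=H^{(j)}$ for some $j$. For $i\geq j$ the spaces $\Omega_{K^{(j)}}\subseteq\Omega_{K^{(i)}}$ have the same leading parts, so they coincide. Thus every $K^{(i)}$ is algebraic over $K^{(j)}$, and Corollary \ref{c1} applies. $\Box$

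The analogy with free groups does not extend to intersections.

\begin{pr}\label{p2}
In the free Poisson field in two variables $x,y$, the Poisson subfield generated by $x,y^2$ and the one generated by $x,(y-1)^2$ have an intersection which is not finitely generated.
\end{pr}
\Proof Denote these subfields by $K$ and $\widetilde K$. The field $K(y)$ is closed under the bracket, so $Q=K(y)$. Hence $K$ is the fixed field of the automorphism $\sigma:(x,y)\mapsto(x,-y)$. Similarly, $\widetilde K$ is the fixed field of $\tau:(x,y)\mapsto(x,2-y)$. Let $M$ be the ideal of $L$ generated by $x$. Then $Q=k(M)(y)$, and $\sigma\tau$ fixes $M$ and adds a nonzero constant to $y$. So the fixed field of $\sigma\tau$ is $k(M)$, and $K\cap\widetilde K$ has index at most two in $k(M)$. If $K\cap\widetilde K$ were finitely generated, then $k(M)$ would be, and $Q\otimes M$ would be a finitely generated Lie algebra by Lemma \ref{l3}. But $M$ is free on the infinite set $(\ad y)^ix$, $i\geq0$. $\Box$

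\section{Automorphisms and relators}

A polynomial map with nonzero constant Jacobian extends to an endomorphism of $P=k\{x_1,\ldots,x_n\}$ with the same Jacobian matrix. The Jacobian conjecture fails for $n\geq3$ (see \cite{Gao}), so invertibility of this matrix does not characterize automorphisms of $P$. Theorem \ref{t1}(iii) shows that generating sets of arbitrary size cannot be recognized at all. Nevertheless, the following holds. Recall that elements are {\em Poisson independent} if they freely generate a free Poisson subalgebra.

\begin{theor}\label{t4}
There are algorithms which decide

(i) for Poisson independent $f_1,\ldots,f_r\in P$ and for $g\in P$, whether $g$ lies in the subalgebra generated by $f_1,\ldots,f_r$;

(ii) for arbitrary $f_1,f_2,g\in P$, whether $g$ lies in the subalgebra generated by $f_1,f_2$;

(iii) whether a given endomorphism of $P$ is an automorphism.
\end{theor}
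\Proof Let $S$ and $K$ be the Poisson subalgebra and subfield generated by $f_1,\ldots,f_r$. Let $W_j$ be the family of values at $f_1,\ldots,f_r$ of the basic Lie words of length at most $j$. Consider the following procedure. If $dg\notin\Omega_K$, reject $g$. Otherwise find $j$ such that $dg$ lies in the $Q$-span of $dW_j$, and accept $g$ exactly when it lies in the commutative algebra $k[W_j]$. The first step is effective by Lemma \ref{l3}, and the last by \cite{SS}. An accepted element always lies in $S$.

Suppose that $f_1,\ldots,f_r$ are Poisson independent. Then $W=\bigcup W_j$ is algebraically independent, so $dW$ is linearly independent. If $g\in S$, then $g$ is a polynomial in $W$ and $dg=\sum_{w\in W}(\partial g/\partial w)\,dw$. So $\partial g/\partial w=0$ for $w\notin W_j$, and $g$ is accepted. This proves (i).

If $\{f_1,f_2\}\neq0$, then $f_1,f_2$ are Poisson independent by \cite{MLS,Um}. If $\{f_1,f_2\}=0$, then $S=k[f_1,f_2]$ and \cite{SS} applies. This proves (ii).

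Let $\varphi$ be an endomorphism and put $f_i=\varphi(x_i)$. Subtracting constants, we may assume that the $f_i$ have no constant terms. Run the procedure for $g=x_1,\ldots,x_n$. If $\varphi$ is an automorphism, then the $f_i$ are Poisson independent and every $x_i$ is accepted. Conversely, if every $x_i$ is accepted, then $\varphi$ is surjective. It then induces a surjective, hence injective, endomorphism of the finite dimensional quotient of $P$ by the elements of degree greater than $m$, for every $m$. So $\varphi$ is injective. $\Box$

We turn to the analogue of Magnus's theorem. For $\alpha\in\mathbb Z_+^{2n}$ let $\partial^\alpha$ be the corresponding product of partial derivatives of $PS_n$, and let $z^\alpha$ be a variable. Order these variables lexicographically by $\alpha$. Then $R=PS_n[z^\alpha:\alpha\in\mathbb Z_+^{2n}]$ is the algebra of differential polynomials in one unknown $z$. The formula for the bracket of $PS_n$, written with total derivatives, makes $R$ a Poisson algebra. We use two facts from \cite{MLU}.

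(A) A nonzero Poisson polynomial is not an identity of $PS_n$ for some $n$ \cite[Corollary 2]{MLU}.

(B) Let $h\in R$ involve only the variables $p_i,q_i$ and $z^{\alpha_1},\ldots,z^{\alpha_l}$, where $\alpha_l$ is the largest index. Suppose that values in $k$ are assigned to these variables so that $h=0$ and $\partial h/\partial z^{\alpha_l}\neq0$. Then $h(Z)=0$ has a solution $Z$ in the algebra of formal power series at the chosen point $(p,q)$, and $\partial^{\alpha_1}Z,\ldots,\partial^{\alpha_l}Z$ take the assigned values at this point \cite[Proposition 1 and its proof]{MLU}.

The next lemma rests on Ritt's notion of the general solution of a differential polynomial \cite{Ritt}.

\begin{lm}\label{l5}
Let $k$ be algebraically closed. If two nonzero elements $G_1,G_2\in R$ generate the same differential ideal, then $G_1/G_2$ does not involve any $z^\alpha$.
\end{lm}
\Proof Suppose the contrary, and write $G_1/G_2=c\,h_1^{a_1}\cdots h_t^{a_t}$. Here $c$ is a rational function of the $p_i,q_i$, the $a_j$ are nonzero integers, and the $h_j$ are pairwise nonproportional irreducible polynomials, each involving some $z^\alpha$. Let $z^\beta$ be the largest variable occurring in the $h_j$. We may assume that it occurs in $h_1$. Then $h_1$ does not divide $(\partial h_1/\partial z^\beta)h_2\cdots h_t$. By Hilbert's Nullstellensatz, there is a zero of $h_1$ at which this product does not vanish. By (B), there is a formal power series $Z$ such that
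\[
h_1(Z)=0,\qquad \frac{\partial h_1}{\partial z^\beta}(Z)\neq0,\qquad h_j(Z)\neq0\quad(j>1).
\]

For $G\in R$ let $\nu(G)$ be the lowest total degree in the variables $z^\alpha$ which occurs in $G(Z+z)$, with $\nu(0)=\infty$. The power series form a domain, so $\nu$ is a valuation. Differentiation does not decrease $\nu$. Since each of $G_1,G_2$ lies in the differential ideal generated by the other, $\nu(G_1)=\nu(G_2)$. But $\nu(c)=0$, $\nu(h_1)=1$, and $\nu(h_j)=0$ for $j>1$. So $a_1=0$, a contradiction. $\Box$

\begin{theor}\label{t5}
If two elements $f,g$ of the free Poisson algebra $k\{z_1,\ldots,z_m\}$ generate the same Poisson ideal, then $f=\lambda g$ for some $\lambda\in k^*$.
\end{theor}
\Proof We may assume that $k$ is algebraically closed and that $f,g\neq0$. Take any $n$ and any $Z_1,\ldots,Z_{m-1}\in PS_n$. Let $G_1,G_2$ be the images of $f,g$ under the homomorphism to $R$ given by $z_i\mapsto Z_i$ for $i<m$ and $z_m\mapsto z$. Every differential ideal of $R$ is a Poisson ideal, so $G_1$ and $G_2$ generate the same differential ideal. Either both are zero or Lemma \ref{l5} applies. In both cases $G_1(Z)G_2(Z')=G_1(Z')G_2(Z)$ for all $Z,Z'\in PS_n$. Hence
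\[
f(z_1,\ldots,z_{m-1},z_m)\,g(z_1,\ldots,z_{m-1},z')-f(z_1,\ldots,z_{m-1},z')\,g(z_1,\ldots,z_{m-1},z_m)
\]
is an identity of every $PS_n$. By (A), it is zero.

Thus the rational function $f/g$ does not change when $z_m$ is replaced by a new variable $z'$. Written in a multihomogeneous basis of the free Lie algebra, it therefore involves no basis element containing $z_m$. The same argument applies to each of the other variables. So $f/g\in k^*$. $\Box$

\begin{thebibliography}{99}

\bibitem{Bok} L.\,A.\,Bokut, Unsolvability of the word problem, and subalgebras of finitely presented Lie algebras, Izv. Akad. Nauk SSSR Ser. Mat. 36 (1972), 1173--1219.

\bibitem{Gao} S.\,Gao, Counterexamples to the Jacobian conjecture in dimensions greater than two, arXiv:2608.00222.

\bibitem{Hue} J.\,Huebschmann, Poisson cohomology and quantization, J. Reine Angew. Math. 408 (1990), 57--113.

\bibitem{Kol} E.\,R.\,Kolchin, Differential Algebra and Algebraic Groups, Academic Press, 1973.

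\bibitem{Mag} W.\,Magnus, \"Uber diskontinuierliche Gruppen mit einer definierenden Relation (Der Freiheitssatz), J. Reine Angew. Math. 163 (1930), 141--165.

\bibitem{MLS} L.\,Makar-Limanov, I.\,Shestakov, Polynomial and Poisson dependence in free Poisson algebras and free Poisson fields, J. Algebra 349 (2012), 372--379.

\bibitem{MLU} L.\,Makar-Limanov, U.\,Umirbaev, The Freiheitssatz for Poisson algebras, J. Algebra 328 (2011), 495--503; arXiv:1004.2747.

\bibitem{MLU2} L.\,Makar-Limanov, U.\,Umirbaev, Free Poisson fields and their automorphisms, arXiv:1202.4382.

\bibitem{Mih} K.\,A.\,Mihailova, The occurrence problem for direct products of groups, Dokl. Akad. Nauk SSSR 119 (1958), 1103--1105.

\bibitem{Post} E.\,L.\,Post, Recursive unsolvability of a problem of Thue, J. Symbolic Logic 12 (1947), 1--11.

\bibitem{Ritt} J.\,F.\,Ritt, Differential Algebra, Amer. Math. Soc., 1950.

\bibitem{SS} D.\,Shannon, M.\,Sweedler, Using Gr\"obner bases to determine algebra membership, split surjective algebra homomorphisms determine birational equivalence, J. Symbolic Comput. 6 (1988), 267--273.

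\bibitem{Shir} A.\,I.\,Shirshov, Subalgebras of free Lie algebras, Mat. Sb. 33(75) (1953), 441--452.

\bibitem{Tak} M.\,Takahasi, Note on chain conditions in free groups, Osaka Math. J. 3 (1951), 221--225.

\bibitem{Um93} U.\,U.\,Umirbaev, Some algorithmic questions concerning associative algebras, Algebra and Logic 32 (1993), 244--255.

\bibitem{Um} U.\,Umirbaev, Universal enveloping algebras and universal derivations of Poisson algebras, J. Algebra 354 (2012), 77--94; arXiv:1102.0366.

\end{thebibliography}

\end{document}
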